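# Galois extensions beyond projective bialgebroids, and a one-sided depth two extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kadison characterized the Galois extensions for finitely generated projective bialgebroids, and later for projective ones, as the balanced extensions of depth two. We extend the characterization to locally projective and to flat Mittag-Leffler bialgebroids. When the subalgebra is finitely generated, we extend it to all flat bialgebroids. Examples show that neither flatness nor the finiteness hypothesis can be omitted. We also prove that the left and right halves of the characterization are independent: there is a left depth two, left Galois extension that is not right depth two and is not right Galois for any bialgebroid. This answers a question of Kadison from 2005.

## 1. Known results and new results

Algebras are unital and associative over a commutative ring $k$. For a subalgebra $B\subseteq A$, put
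$$R=A^B,\qquad C=A\otimes_BA,\qquad T=C^B,$$
where $X^B=\{x\in X: bx=xb\text{ for all }b\in B\}$. The extension $A|B$ is *right depth two* (right D2) if $C$ is a direct summand of some $A^n$ as an $A$-$B$-bimodule [KS]. Left D2 is defined with $B$-$A$-bimodules.

### Previous results

* Kadison [K1, Theorem 2.1] proved that $A|B$ is right Galois for a left finitely generated projective right bialgebroid if and only if it is right D2 and $A_B$ is balanced. The second half of that theorem is the mirror statement.
* The strongest version I know is [K2, Theorem 4.1]. It treats projective bialgebroids, allowing infinite direct sums in the definition of D2.
* Left and right D2 are equivalent for Frobenius extensions [KS] and, more generally, for quasi-Frobenius extensions [CIK]. Kadison asked in [K3], and again in [K4], whether some left D2 extension fails to be right D2. I know of no earlier answer.

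### The characterization

A left $R$-module $P$ is *locally projective* [ZH] if, for every finite subset of $P$, there are finitely many $u_j\in P$ and $f_j\in\operatorname{Hom}_R(P,R)$ such that $x=\sum_j f_j(x)u_j$ on that subset. It is *Mittag-Leffler* [RG] if
$$\Big(\prod_iX_i\Big)\otimes_RP\longrightarrow\prod_i(X_i\otimes_RP)$$
is injective for every family of right modules $X_i$. Let $\mathcal K$ be one of the five classes
$$\text{f.g. projective}\subset\text{projective}\subset\text{locally projective}\subset\text{flat Mittag-Leffler}\subset\text{flat}.$$

We regard $A\otimes_RP$ as an $A$-$B$-bimodule through its first factor.

**Definition.** The extension $A|B$ is *right $\mathcal K$-D2* if $C\cong A\otimes_RP$ as $A$-$B$-bimodules for some left $R$-module $P\in\mathcal K$. The subalgebra $B$ is *closed* if it equals its dominion in the sense of Isbell, that is,
$$B=\{a\in A: a\otimes_B1=1\otimes_Ba\}.$$

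Since $\operatorname{Hom}_{A\text{-}B}(A,A^{(I)})=R^{(I)}$, the functor $A\otimes_R-$ is fully faithful on free modules. The first two classes therefore give exactly the D2 conditions of [K1] and [K2]. By the Govorov–Lazard theorem, "flat-D2" means that $C$ is a filtered colimit of bimodules $A^n$.

For the class of flat modules we use the following hypothesis.

> **(Fin)** $R$ is the centralizer in $A$ of a finite subset of $B$.

It holds if $B$ is a finitely generated algebra, if $B$ is central, or if $A$ embeds in a matrix ring over a field.

**Theorem A.** *Let $\mathcal K$ be one of the five classes. If it is the class of flat modules, assume* (Fin). *The following are equivalent.*

1. *$A|B$ is right $H$-Galois for some right bialgebroid $H$ over some algebra $R'$, with ${}_{R'}H\in\mathcal K$.*
2. *$A|B$ is right $\mathcal K$-D2 and $B$ is closed.*
3. *$T$ is a right $R$-bialgebroid with ${}_RT\in\mathcal K$, and $A|B$ is right $T$-Galois with inverse Galois map $a\otimes t\mapsto at$.*

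*Every $H$ in* (1) *satisfies $R\otimes_{R'}H\cong T$ as left $R$-modules. For the first three classes, "$B$ is closed" may be replaced by "$A_B$ is balanced". The mirror statements hold for left Galois extensions.*

The first two classes recover [K1] and [K2]. The other three cases are new. Section 4 gives Galois extensions covered by these cases and not by [K2]. It also shows that balance is the wrong condition in the flat case, and that neither flatness nor (Fin) can be omitted.

### Independence of the two halves

**Theorem B.** *Let $k\neq0$. There are monoids $N\subset M$ such that $B=kN\subset A=kM$ has the following properties.*

1. *$A$ is free of rank one as a left and as a right $B$-module, and $A|B$ is split and separable.*
2. *$C\cong A$ as $B$-$A$-bimodules, so $A|B$ is left D2. It is left Galois for a left bialgebroid that is free of rank one as a right module over its base.*
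3. *$AT\neq C$. Consequently $A|B$ is not right $\mathcal K$-D2 for any $\mathcal K$, and it is not right Galois for any right bialgebroid.*

*There is also an example with $N$ and $M$ finitely generated that satisfies* (2) *and* (3) *and has $A_B$ free of rank one.*

## 2. Preliminaries

We use the conventions of [KS, K1] and suppress summation signs in Sweedler notation.

A *right bialgebroid* over $R'$ is an algebra $H$ with algebra maps $s:R'\to H$ and $\tau:R'^{\mathrm{op}}\to H$ whose images commute. It is a bimodule via $r\cdot h\cdot r'=h\tau(r)s(r')$. This bimodule carries an $R'$-coring structure $(\Delta,\varepsilon)$ satisfying
$$s(r)h_{(1)}\otimes h_{(2)}=h_{(1)}\otimes\tau(r)h_{(2)},\qquad \Delta(hh')=\Delta(h)\Delta(h'),\qquad\Delta(1)=1\otimes1,$$
$$\varepsilon(1)=1,\qquad \varepsilon(hh')=\varepsilon\big(s(\varepsilon(h))h'\big)=\varepsilon\big(\tau(\varepsilon(h))h'\big).$$

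A *right comodule algebra* is an algebra $A$ with an algebra map $R'\to A$ and a right comodule structure $\delta:A\to A\otimes_{R'}H$ satisfying
$$ra_{(0)}\otimes a_{(1)}=a_{(0)}\otimes\tau(r)a_{(1)},\qquad\delta(aa')=\delta(a)\delta(a'),\qquad\delta(1)=1\otimes1.$$
The extension $A|B$ is *right $H$-Galois* if $B=\{a:\delta(a)=a\otimes1\}$ and the map
$$\beta:C\to A\otimes_{R'}H,\qquad a\otimes a'\mapsto a\,\delta(a'),$$
is bijective.

Write $t=t^1\otimes t^2$ for $t\in T$. For every extension, $T$ is an algebra with product $tu=u^1t^1\otimes t^2u^2$. It is also an $R$-subbimodule of $C$.

**Lemma 1.** *Suppose $A|B$ is right $H$-Galois, with no hypothesis on $H$.*

(a) *The image of $R'$ lies in $R$, and $C\cong A\otimes_R(R\otimes_{R'}H)$ as $A$-$B$-bimodules.*

(b) *$B$ is closed.*

(c) *The formula $\kappa(h)=\beta^{-1}(1\otimes h)$ defines an algebra map $H\to T$. Moreover $C=A\kappa(H)$ and $\kappa(h)^1\kappa(h)^2\in R$.*

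*Proof.* (a) For $r\in R'$ and $b\in B$ we have $\delta(rb)=b\otimes s(r)=\delta(br)$. The coaction is injective by counitality, so $rb=br$. Thus $A\otimes_{R'}H$ is an $A$-$B$-bimodule through its first factor, and $\beta$ is $A$-$B$-linear.

(b) This follows from $\beta(1\otimes a)=\delta(a)$ and $\beta(a\otimes1)=a\otimes1$.

(c) The elements $1\otimes h$ are $B$-central and generate $A\otimes_{R'}H$ as a left $A$-module. Hence $\kappa(H)\subseteq T$ and $C=A\kappa(H)$. Multiplicativity of $\delta$ gives
$$\beta(x\kappa(h)y)=xy_{(0)}\otimes hy_{(1)}=(\mathrm{id}\otimes\ell_h)\,\beta(x\otimes y),$$
where $\ell_h$ is left multiplication by $h$. Substituting $\kappa(h')$ for $x\otimes y$ gives $\kappa(h)\kappa(h')=\kappa(hh')$. Clearly $\kappa(1)=1\otimes1$. Finally, $(\mathrm{id}\otimes\varepsilon)\beta$ is the multiplication map, so $\kappa(h)^1\kappa(h)^2$ is the image of $\varepsilon(h)$ in $R$. ∎

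We need three elementary facts about the classes $\mathcal K$.

* Each class is preserved by base change $R\otimes_{R'}-$. This is immediate from the definitions.
* A locally projective module $P$ is flat and Mittag-Leffler. Indeed, local dual bases show that $\xi\in X\otimes_RP$ vanishes as soon as $(\mathrm{id}\otimes f)\xi=0$ in $X$ for all $f\in\operatorname{Hom}_R(P,R)$. Both required injectivity statements follow.
* Let $Q$ be an $R$-bimodule. If ${}_RQ$ and ${}_RP$ are flat, then so is $Q\otimes_RP$. If both are also Mittag-Leffler, then so is $Q\otimes_RP$, because both of the following maps are injective:
$$\Big(\prod X_i\Big)\otimes Q\otimes P\to\Big(\prod (X_i\otimes Q)\Big)\otimes P\to\prod(X_i\otimes Q\otimes P).$$

## 3. Proof of Theorem A

Call a left $R$-module *admissible* if it is flat and either it is Mittag-Leffler or (Fin) holds. Under the hypotheses of Theorem A, every $R$-module in $\mathcal K$ is admissible. The next lemma replaces the quasibases used in [KS, K1, K2].

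**Lemma 2.** *If $P$ is admissible, then $x\mapsto1\otimes x$ is an isomorphism $P\to(A\otimes_RP)^B$.*

*Proof.* If (Fin) holds, let $E\subseteq B$ be a finite set with centralizer $R$. Otherwise let $E=B$. There is an exact sequence of right $R$-modules
$$0\to R\to A\to\prod_{b\in E}A,$$
whose last map is $a\mapsto(ba-ab)_b$. It remains exact after tensoring with $P$. The map $(\prod_EA)\otimes_RP\to\prod_E(A\otimes_RP)$ is injective, because $E$ is finite or $P$ is Mittag-Leffler. So $P$ maps isomorphically onto the set of elements of $A\otimes_RP$ commuting with $E$. This set contains $(A\otimes_RP)^B$, which in turn contains $1\otimes P$. ∎

The implication (3)⇒(1) is trivial. The implication (1)⇒(2) follows from Lemma 1(a),(b) and base change. Applying Lemma 2 to the isomorphism in Lemma 1(a) gives $R\otimes_{R'}H\cong T$.

### The implication (2)⇒(3)

Take an $A$-$B$-isomorphism $A\otimes_RP\to C$ with $P\in\mathcal K$. By Lemma 2 it restricts to a left $R$-isomorphism $P\to T$. Hence ${}_RT\in\mathcal K$, and
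$$\mu_1:A\otimes_RT\to C,\qquad a\otimes t\mapsto at,$$
is bijective.

Let $C_n=A\otimes_B\cdots\otimes_BA$, with $n+1$ factors. Write $*$ for the identification $C_m\otimes_AC_n=C_{m+n}$, so that $t*u=t^1\otimes t^2u^1\otimes u^2$. We have $C_n=C_{n-1}\otimes_AC\cong C_{n-1}\otimes_RT$. By induction, the maps
$$\mu_n:A\otimes_RT^{\otimes_Rn}\to C_n,\qquad a\otimes t_1\otimes\cdots\otimes t_n\mapsto at_1*\cdots*t_n,$$
are $A$-$B$-isomorphisms. The modules $T^{\otimes_Rn}$ are admissible, so Lemma 2 gives $R$-bimodule isomorphisms
$$j_n:T^{\otimes_Rn}\to C_n^B,\qquad t_1\otimes\cdots\otimes t_n\mapsto t_1*\cdots*t_n.$$

The structure maps of [KS, K1] can now be defined without quasibases:
$$s(r)=1\otimes r,\qquad\tau(r)=r\otimes1,\qquad\varepsilon(t)=t^1t^2,$$
$$\Delta(t)=j_2^{-1}(t^1\otimes1\otimes t^2),\qquad\delta(a)=\mu_1^{-1}(1\otimes a).$$
The map $s$ is a homomorphism, $\tau$ is an antihomomorphism, their images commute, and $t\,\tau(r)s(r')=rt^1\otimes t^2r'$. The maps $\Delta$ and $\varepsilon$ are $R$-bilinear, $\delta$ is right $R$-linear, and all three preserve units. We check the remaining axioms.

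*Coring axioms.* For $t,u\in T$,
$$j_3(\Delta(t)\otimes u)=t^1\otimes1\otimes t^2u^1\otimes u^2,\qquad j_3(t\otimes\Delta(u))=t^1\otimes t^2u^1\otimes1\otimes u^2.$$
Thus $\Delta\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ correspond to inserting $1$ after the first and after the second factor of $C_2$. Both insertions send $t^1\otimes1\otimes t^2$ to $t^1\otimes1\otimes1\otimes t^2$, which proves coassociativity. Likewise $\varepsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varepsilon$ correspond to multiplying adjacent factors, and both send $t^1\otimes1\otimes t^2$ to $t$.

*Compatibility with $s$ and $\tau$.* The elements $j_2(s(r)t\otimes u)$ and $j_2(t\otimes\tau(r)u)$ are obtained from $t*u$ by multiplying the middle factor by $r$ on the left and on the right, respectively. These operations agree on $t^1\otimes1\otimes t^2$. Hence $s(r)t_{(1)}\otimes t_{(2)}=t_{(1)}\otimes\tau(r)t_{(2)}$.

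*Multiplicativity.* For fixed $v,w\in T$, the map
$$D:C_2\to C_2,\qquad x\otimes y\otimes z\mapsto xv^1\otimes v^2yw^1\otimes w^2z,$$
is well defined, because $v$ and $w$ are $B$-central. It satisfies $j_2(vv'\otimes ww')=D(v'*w')$ for $v',w'\in T$. Therefore
$$j_2(vu_{(1)}\otimes wu_{(2)})=D(u^1\otimes1\otimes u^2)=u^1(v*w)u^2.$$
Summing over the terms $v\otimes w$ of $\Delta(t)$ gives
$$j_2(\Delta(t)\Delta(u))=u^1t^1\otimes1\otimes t^2u^2=j_2(\Delta(tu)).$$
The three expressions $\varepsilon(tu)$, $\varepsilon(s(\varepsilon(t))u)$ and $\varepsilon(\tau(\varepsilon(t))u)$ all equal $u^1t^1t^2u^2$. So $T$ is a right bialgebroid.

*Comodule algebra axioms.* We have
$$\mu_2(\delta(a)\otimes t)=1\otimes at^1\otimes t^2,\qquad\mu_2(a\otimes\Delta(t))=at^1\otimes1\otimes t^2.$$
So $\mu_2$ sends both $(\delta\otimes\mathrm{id})\delta(a)$ and $(\mathrm{id}\otimes\Delta)\delta(a)$ to $1\otimes1\otimes a$. Counitality holds because $\mathrm{id}\otimes\varepsilon$ is $\mu_1$ followed by multiplication. The map $\mu_1$ sends both $ra_{(0)}\otimes a_{(1)}$ and $a_{(0)}\otimes\tau(r)a_{(1)}$ to $r\otimes a$.

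For $c\in A$ and $t\in T$, apply the well-defined map $x\otimes y\mapsto cxt^1\otimes t^2y$ to the equation $\mu_1\delta(a')=1\otimes a'$. The result is
$$\mu_1(ca'_{(0)}\otimes ta'_{(1)})=ct^1\otimes t^2a'.$$
Summing over the terms $c\otimes t$ of $\delta(a)$ gives $\mu_1(\delta(a)\delta(a'))=1\otimes aa'$. So $\delta$ is multiplicative.

*The Galois property.* The equation $\delta(a)=a\otimes1_T$ is equivalent to $1\otimes a=a\otimes1$. Since $B$ is closed, the coinvariants are exactly $B$. The Galois map is $\mu_1^{-1}$. This proves (3).

### Local quasibases and balance

**Proposition 3.** *The extension $A|B$ is right (locally projective)-D2 if and only if, for every finite $X\subset A$, there are finitely many $\gamma_j\in\operatorname{End}({}_BA_B)$ and $u_j\in T$ with*
$$1\otimes a=\sum_j\gamma_j(a)u_j\qquad(a\in X).\tag{Q}$$
*In that case $B$ is closed if and only if $A_B$ is balanced.*

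*Proof.* Assume the D2 condition. As above, $\mu_1$ is bijective and ${}_RT$ is locally projective; that step did not use closedness. Put $\delta(a)=\mu_1^{-1}(1\otimes a)$. Choose a local dual basis $(f_j,u_j)$ for the finitely many elements of $T$ occurring in expressions for the $\delta(a)$ with $a\in X$. The maps $\gamma_j=(\mathrm{id}\otimes f_j)\delta$ are $B$-bilinear and satisfy (Q).

Conversely, (Q) shows that $\mu_1$ is onto. Given $t_1,\dots,t_n\in T$, choose $(\gamma_j,u_j)$ for a finite set containing all their second tensor factors. Define left $A$-linear maps $f_j:C\to A$ by $f_j(x\otimes y)=x\gamma_j(y)$. Then $f_j(T)\subseteq R$ and $t_i=\sum_jf_j(t_i)u_j$, so $T$ is locally projective. For any $a_i\in A$,
$$\sum_ia_i\otimes_Rt_i=\sum_jf_j\Big(\sum_ia_it_i\Big)\otimes_Ru_j.$$
Hence $\mu_1$ is also injective.

For the last assertion, note that an additive map $A\to A$ commuting with $\operatorname{End}(A_B)$ commutes with left multiplications, and so is a right multiplication. Thus $A_B$ is balanced exactly when $B$ equals
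$$B''=\{x\in A:f(ax)=f(a)x\text{ for all }a\in A,\ f\in\operatorname{End}(A_B)\}.$$
If $x\otimes1=1\otimes x$, applying $y\otimes z\mapsto f(ay)z$ shows that $x\in B''$.

Conversely, let $x\in B''$. Right multiplications by elements of $R$ lie in $\operatorname{End}(A_B)$, so $x$ commutes with $R$. Take (Q) for $X=\{1,x\}$. Since $\gamma_j(1)\in R$, we have $\gamma_j(x)=\gamma_j(1)x=x\gamma_j(1)$. Hence $1\otimes x=x\sum_j\gamma_j(1)u_j=x\otimes1$. So $B''$ is the dominion of $B$. ∎

Proposition 3 proves the assertion about balance for the first three classes. The mirror statements follow by passing to $A^{\mathrm{op}}|B^{\mathrm{op}}$. This completes the proof of Theorem A. ∎

## 4. Scope and sharpness of Theorem A

If $A$ is commutative, then $R=A$, and $A|B$ is right $\mathcal K$-D2 exactly when ${}_AC\in\mathcal K$.

**Example 4.** Let $B=\mathbb Z\subset A=\mathbb Z^{\mathbb N}$. The group $\mathbb Z^{\mathbb N}$ is not free, but each finite subset lies in a finitely generated free direct summand [F]. By base change, ${}_AC$ is locally projective. It is not projective, since its base change along a coordinate map $A\to\mathbb Z$ is $\mathbb Z^{\mathbb N}$. The subring $B$ is a direct summand of $A$, hence closed. So this extension is Galois for a locally projective bialgebroid, but for no projective one.

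**Example 5.** Let $k$ be a field, $B=k[x]$ and $A=k[x,x^{-1}]\times k[x,(x-1)^{-1}]$. This extension is faithfully flat, so it is flat-D2 and $B$ is closed. By Theorem A it is Galois for a flat bialgebroid.

It satisfies neither condition of [K2]. The module ${}_AC$ has the summand $k[x,x^{-1},(x-1)^{-1}]$, which is not projective over $k[x,x^{-1}]$. Also, by divisibility there are no nonzero $B$-linear maps between the two factors of $A$. Hence $\operatorname{End}(A_B)=A$, and $A_B$ is not balanced.

The next proposition shows that neither (Fin) nor flatness can be omitted from (2)⇒(1), even if arbitrary bialgebroids are allowed in the conclusion.

**Proposition 6.** *Over any field $k$, there are extensions of each of the following kinds in which $B$ is closed and $A|B$ is not right Galois for any right bialgebroid:*

(a) *$A|B$ is right flat-D2;*

(b) *$A$ and $B$ are finitely generated, and $C\cong A\otimes_RP$ for a finitely presented $R$-module $P$.*

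*Proof.* Let $\Lambda$ be the algebra of upper triangular $2\times2$ matrices, and let $\chi_1,\chi_2$ be its two diagonal characters. Let $Z=k\oplus\mathfrak m$ be a commutative algebra, where $\mathfrak m$ is an ideal with zero annihilator. Put
$$A=\Lambda\otimes_kZ,\qquad I=\Lambda\otimes_k\mathfrak m,\qquad B=k+I.$$
An element of $A$ commuting with $I$ commutes with $\Lambda$, because $\mathfrak m$ has zero annihilator. The centre of $\Lambda$ is $k$, so $R=Z$.

The map $A\to C$, $a\mapsto a\otimes1$, is split by multiplication and has cokernel $A\otimes_B(A/B)$. Since $A/B\cong(B/I)^2$ as $B$-bimodules, there are $A$-$B$-isomorphisms
$$C\cong A\oplus(A/I)^2\cong A\otimes_RP,\qquad P=Z\oplus(Z/\mathfrak m)^2.$$
Regard $\Lambda$ as $A/I$. Then $\Lambda\otimes_AC=\Lambda\otimes_k\Lambda$. If $a\otimes1=1\otimes a$, it follows that the image of $a$ in $\Lambda$ is a scalar. So $B$ is closed.

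Suppose $A|B$ is $H$-Galois, where $H$ has base $R'$. By Lemma 1(a), the map $R'\to A\to\Lambda$ has image $k$. Applying $\Lambda\otimes_A-$ to $\beta^{-1}$ therefore gives an isomorphism
$$\Lambda\otimes_k(k\otimes_{R'}H)\cong\Lambda\otimes_k\Lambda.$$
Let $\bar H$ be the image of $\kappa(H)$ in $\Lambda^{\mathrm{op}}\otimes_k\Lambda$. By this isomorphism, $\bar H$ has dimension $3$ and generates $\Lambda\otimes_k\Lambda$ as a left $\Lambda$-module. By Lemma 1(c), it is a subalgebra and $h^1h^2\in k$ for all $h\in\bar H$.

For $i=1,2$, the algebra map $\alpha_i:\bar H\to\Lambda$, $h\mapsto\chi_i(h^1)h^2$, is therefore onto, and hence bijective. Moreover $\chi_i\alpha_i(h)$ is the scalar $h^1h^2$, which does not depend on $i$. So $\alpha=\alpha_2\alpha_1^{-1}$ is an automorphism of $\Lambda$ with $\chi_2\alpha=\chi_1$.

Every automorphism preserves the radical $ke_{12}$, on which $\Lambda$ acts from the left by $\chi_1$. Hence also $\chi_1\alpha=\chi_1$. This gives $\chi_1=\chi_2$, a contradiction.

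For (a), let $Z$ be the algebra of eventually constant sequences in $k$, and let $\mathfrak m$ consist of the eventually zero sequences. The ring $Z$ is von Neumann regular, so $P$ is flat. For (b), take $Z=k[y]$ and $\mathfrak m=(y)$. Then $B$ is generated by $\Lambda\otimes y$. ∎

## 5. Proof of Theorem B

### 5.1. An algebraic criterion

Suppose that $A_B$ is free on a single element $p$. Then the equation $ap=p\,\sigma(a)$ defines an algebra map $\sigma:A\to B$.

**Lemma 7.** *In this situation the following hold.*

(a) *$B$ is closed.*

(b) *If there is a unit $w\in A$ with $\sigma(b)=w^{-1}bw$ for all $b\in B$, then $C\cong A$ as $B$-$A$-bimodules.*

(c) *If there is an idempotent $e\in A$ such that $z=\sigma(e)$ satisfies $AzA=A$ and $BzB\neq B$, then $AT\neq C$.*

*Proof.* The map $a\mapsto p\otimes a$ is an isomorphism of right $A$-modules $A\to C$.

(a) Suppose $a\otimes1=1\otimes a$, and write $pa=pb$ with $b\in B$. Then $p\otimes a=pa\otimes1=p\otimes b$, so $a=b$.

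(b) The element $t=p\otimes w^{-1}$ is a basis of $C_A$. For $b\in B$ we have $bt=p\otimes\sigma(b)w^{-1}=tb$. So $a\mapsto ta$ is the required isomorphism.

(c) Suppose $C=AT$. Since $z$ is idempotent, $ep=pz=epz$. For $b\in B$ and $t\in T$, it follows that
$$epb\,t=ep\,zb\,t=ep\,t\,zb.$$
Hence $eC=epBT\subseteq CzB$. Now $eC=p\otimes zA$ and $CzB=p\otimes AzB$, so $zA\subseteq AzB$. Therefore
$$pB=A=AzA\subseteq AzB=p\,BzB.$$
Since $p$ is a basis, $B=BzB$. This is a contradiction. ∎

### 5.2. The monoids

The construction combines two standard ideas. In the category of relations, infinite disjoint unions are both products and coproducts. Monotone maps of a chain can form a monoid that is closed under adjoints on one side only; such monoids of maps are familiar from Lambek's work on pregroups.

Let $\mathbb N=\{0,1,2,\dots\}$. Let $\mathfrak F$ be the set of nondecreasing maps $f:\mathbb N\to\mathbb N$ such that $f(0)=0$ and $f(n)-n$ is eventually constant. It is a countable monoid under composition. For $f\in\mathfrak F$, define
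$$f^\flat(m)=\min\{n:m\le f(n)\},\qquad f^\sharp(m)=\max\{n:f(n)\le m\}.$$
Both maps are nondecreasing, and
$$m\le f(n)\iff f^\flat(m)\le n,\qquad\quad f(n)\le m\iff n\le f^\sharp(m).\tag{5.1}$$
We have $f^\flat(0)=0$. If $f(n)=n+c$ for large $n$, then $f^\flat(m)=m-c$ for large $m$. So $f^\flat\in\mathfrak F$.

The asymmetry that drives the example is
$$f^\flat(1)\ge1\ \text{ for all }f\in\mathfrak F,\qquad\text{whereas}\qquad\{f(1):f\in\mathfrak F\}=\mathbb N.\tag{5.2}$$
The first statement holds because $f(0)=0$. For the second, given $c\in\mathbb N$, take $f(0)=0$ and $f(n)=n-1+c$ for $n\ge1$.

Define a category $\mathcal D$ as follows. An object is a countable set $X$ with a *height function* $h:X\to\mathbb N$. A morphism $X\to Y$ is a relation $\rho\subseteq Y\times X$ such that
$$(y,x)\in\rho\ \Longrightarrow\ h(y)\le h(x).$$
Composition is composition of relations, written from right to left. We identify a function with its graph.

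Call an object *full* if it has infinitely many points of each height. Between any two full objects there is a height-preserving bijection, and this is an isomorphism in $\mathcal D$.

Choose a countable family $(f_j)_{j\in J}$ that lists every element of $\mathfrak F$ infinitely often. Fix $o\in J$ with $f_o=\mathrm{id}$. Define functors $F,G,L:\mathcal D\to\mathcal D$ as follows. Each sends $X$ to the set $J\times X$, and each sends a relation $\rho$ to
$$\{((j,y),(j,x)):j\in J,\ (y,x)\in\rho\}.$$
The height of $(j,x)$ is
$$f_j(h(x))\ \text{ in }FX,\qquad f_j^\flat(h(x))\ \text{ in }GX,\qquad f_j^\sharp(h(x))\ \text{ in }LX.$$
Monotonicity shows that these are functors. They are faithful. They preserve full objects, because $\{o\}\times X$ is a copy of $X$ with the same heights.

**Lemma 8.** *There is a natural isomorphism $\theta:FGF\to F$.*

*Proof.* The point $(i,j,l,x)$ of $FGFX$ has height $f_if_j^\flat f_l(h(x))$. The countable family $(f_if_j^\flat f_l)_{(i,j,l)\in J^3}$ lies in $\mathfrak F$. Taking $j=l=o$ shows that it lists every element of $\mathfrak F$ infinitely often. So there is a bijection $\pi:J^3\to J$ with $f_{\pi(i,j,l)}=f_if_j^\flat f_l$. The maps $\theta_X=\pi\times\mathrm{id}_X$ are height-preserving bijections. They are natural because both functors let a relation act on the $X$-coordinate only. ∎

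Fix a full object $V$ and put
$$U=FV,\qquad M=\operatorname{End}_{\mathcal D}(U),\qquad N=F\big(\operatorname{End}_{\mathcal D}(V)\big)\subset M.$$
Let $A=kM$ and $B=kN$ be the ordinary monoid algebras. Thus every relation in $M$, including the empty one, is a basis element of $A$.

### 5.3. Proof of (1)

*Right freeness.* By the first equivalence in (5.1), rebracketing $(u,(j,v))\mapsto((j,u),v)$ gives a bijection
$$\Psi:M=\mathcal D(FV,U)\to\mathcal D(V,GU).$$
From the definition of composition,
$$\Psi(a\,x\,F(b))=G(a)\,\Psi(x)\,b\qquad(a,x\in M,\ b\in\operatorname{End}(V)).$$
Choose a height-preserving bijection $\varphi:V\to GU$ and put $p=\Psi^{-1}(\varphi)$. Explicitly,
$$(u,(j,v))\in p\iff\varphi(v)=(j,u).\tag{5.3}$$
Since $\Psi(pF(b))=\varphi b$, left multiplication by $p$ is a bijection $N\to M$. So $A_B$ is free on $p$. Since $\Psi(ap)=G(a)\varphi$, the map $\sigma$ of §5.1 is given on $M$ by
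$$\sigma(a)=F\big(\varphi^{-1}G(a)\varphi\big)\in N.\tag{5.4}$$

*Left freeness.* By the second equivalence in (5.1), rebracketing $((j,v),u)\mapsto(v,(j,u))$ gives a bijection
$$\Psi':M=\mathcal D(U,FV)\to\mathcal D(LU,V),\qquad\Psi'(F(b)x)=b\,\Psi'(x).$$
The object $LU$ is full, hence isomorphic to $V$. So $M\cong N$ as left $N$-sets, and ${}_BA$ is free of rank one.

*Splitness.* For $a\in M$, put
$$a_{oo}=\{(v',v):((o,v'),(o,v))\in a\}\in\operatorname{End}(V).$$
We have $(F(b)\,a\,F(b'))_{oo}=b\,a_{oo}\,b'$ and $1_{oo}=1$. So $a\mapsto F(a_{oo})$ extends linearly to a $B$-bimodule retraction $A\to B$.

*Separability.* Let $\iota:U\to FGU$ be the height-preserving map $u\mapsto(o,o,u)$, and put $q=F(\varphi)^{-1}\iota\in M$. Thus $q$ is the function $u\mapsto(o,\varphi^{-1}(o,u))$, and (5.3) gives $pq=1$. Since $FG(a)\iota=\iota a$, formula (5.4) gives $\sigma(a)q=qa$ for $a\in M$. Hence
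$$ap\otimes q=p\otimes\sigma(a)q=p\otimes qa,$$
and $p\otimes q$ is a separability element.

### 5.4. Proof of (2)

The element $w=\theta_V\circ F(\varphi)$ is a unit of $M$. For $b\in\operatorname{End}(V)$, formula (5.4) and the naturality of $\theta$ give
$$\sigma(F(b))=F(\varphi)^{-1}\,FGF(b)\,F(\varphi)=w^{-1}F(b)\,w.\tag{5.5}$$
By Lemma 7(a),(b), $B$ is closed and $C\cong A$ as $B$-$A$-bimodules. Taking $B$-central elements gives $T_R\cong R_R$. By the mirror form of Theorem A, $A|B$ is left Galois for the left bialgebroid $T^{\mathrm{op}}$.

### 5.5. Proof of (3)

For a subset $Y$ of an object, write $1_Y$ for the idempotent relation $\{(y,y):y\in Y\}$. Let $U_1$ be the set of points of height $1$ in $U$, and put $e=1_{U_1}\in M$. By (5.4),
$$z:=\sigma(e)=F(1_Y)=1_{J\times Y},\qquad\text{where }Y=\varphi^{-1}(J\times U_1)\subseteq V.$$
The heights occurring in $Y$ are the numbers $f_j^\flat(1)$. So $Y$ has a point of height $1$, and by (5.2) it has no point of height $0$.

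*We have $BzB\ne B$.* Let $b,b'\in\operatorname{End}(V)$. If $(v,v)\in b\,1_Y\,b'$, then some $y\in Y$ satisfies $h(v)\le h(y)\le h(v)$. This is impossible when $h(v)=0$. Hence $1\notin NzN$. The ideal $BzB$ is spanned by the subset $NzN$ of the basis $N$, so $1\notin BzB$.

*We have $AzA=A$.* Since $Y$ has a point of height $1$, the second part of (5.2) shows that the subset $J\times Y$ of $U=FV$ is full. Choose a height-preserving bijection $d:U\to J\times Y$, regarded as an element of $M$. Its converse relation $c$ also lies in $M$, and
$$czd=1.\tag{5.6}$$

Lemma 7(c) now gives $AT\neq C$. Any bimodule $A\otimes_RP$ is generated as a left $A$-module by its $B$-central elements. So $A|B$ is not right $\mathcal K$-D2 for any $\mathcal K$. By Lemma 1(c), it is not right Galois for any right bialgebroid.

### 5.6. A finitely generated example

Let $\eta\in N$ be the element with $p\eta=1$. Put
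$$E=\{p,\eta,w,w^{-1},e,c,d\}.$$
Let $M_0$ be the submonoid of $M$ generated by $E\cup\sigma(E)$. By (5.5), $\sigma^2(E)=w^{-1}\sigma(E)w$, so $\sigma(M_0)\subseteq M_0$. Let $N_0$ be the submonoid generated by $\eta$ and $\sigma(M_0)$. Both monoids are finitely generated, and $N_0\subseteq N\cap M_0$.

For $a\in M_0$ we have $a=ap\eta=p\,\sigma(a)\eta\in pN_0$. Left multiplication by $p$ is injective on $N$, so $kM_0$ is free on $p$ as a right $kN_0$-module. The associated homomorphism is the restriction of $\sigma$.

Equations (5.5) and (5.6) persist in $M_0$, and $1\notin N_0zN_0$. So all three parts of Lemma 7 apply to $kN_0\subset kM_0$, and properties (2) and (3) follow as before. This completes the proof of Theorem B. ∎

## 6. A consequence and a remaining question

An extension is *biseparable* if it is split, separable, and finitely generated projective on both sides. Caenepeel and Kadison asked whether biseparable extensions are Frobenius, or at least quasi-Frobenius [CK]. A non-Frobenius example is given in [GLNS]. On the other hand, a biseparable extension that is both left and right D2 is quasi-Frobenius [KS, Theorem 7.4 of the arXiv version]. That theorem needs both sides.

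**Corollary 9.** *There is a biseparable left D2 extension that is not quasi-Frobenius.*

*Proof.* The first extension in Theorem B is biseparable and left D2, but not right D2. For quasi-Frobenius extensions, left D2 implies right D2 [CIK]. ∎

The algebras in Theorem B have infinite rank over $k$. This paper does not decide whether left and right depth two agree for finite-dimensional algebras over a field.
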